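# Running shape and logarithm-free expansion for capacitors with arbitrary plates and for Wiener–Hopf equations in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The small-gap expansion of the disk capacitance, and the high-density expansion of the linear TBA equation of the $O(N)$ sigma model, are known to become pure power series in a running coupling. We prove that this is a special case of a geometric statement, valid on every smooth bounded domain in every dimension. If $h$ is the small parameter, all logarithms are removed by moving the boundary along its normal through a distance proportional to $h\ln(1/h)$. For a capacitor with two identical plates of arbitrary smooth shape at distance $d$, we obtain every coefficient of the expansion from an explicit recursion. We also evaluate the first order beyond Kirchhoff's. Its $d\ln^2d$ term is topological, and its constant is a regularized integral of the squared magnetic field of a current running along the edge.

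## 1 Introduction

Several classical and quantum problems reduce to a convolution equation on a region much larger than the width of the kernel. Examples are the $O(N)$ sigma model in an external field [1], the Lieb–Liniger gas [2] and the capacitor made of two close disks [3]. The kernels have slowly decaying tails. As a result the expansions contain logarithms of the small parameter, with powers that grow with the order.

Volin's method [4], adapted to the disks in [5, 6], generates these expansions to high orders. Bajnok, Balog, Hegedűs and Vona [7], extending an idea used for the Gross–Neveu model in [8], found a running coupling that removes all the logarithms. Together with the Wiener–Hopf analysis of [9], this led to the complete trans-series of [10, 11].

All these works concern a single interval, to which the disk problem reduces by rotational symmetry. The region is then described by one number, and the logarithms are absorbed into that number. A general region has infinitely many parameters, and it is not evident that anything similar holds.

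Our main result is that it does hold, to all orders and with controlled remainders. The quantity that runs is the shape itself. The boundary moves parallel to itself, with a speed independent of its curvature. The reason is that the operator is a function of the Laplacian, so it can be built from the wave equation, whose fronts are parallel surfaces.

In the rest of this section we recall the capacitor problem and state the results. Section 2 proves the general theorem. Section 3 recovers the running coupling of the $O(N)$ model, and section 4 treats the capacitor. We conclude in section 5. Appendix A collects the analytic tools, and appendix B computes the third coefficient of the capacitance.

### 1.1 The capacitor problem

Two identical thin plates of shape $\Omega\subset\mathbb R^2$ lie directly above each other at distance $d$. For disks of radius $a$ the capacitance satisfies

$$
\frac{C}{\epsilon_0}=\frac{\pi a^2}{d}+a(\mathsf L-1)+\frac{d}{4\pi}(\mathsf L^2-2)+\dots,\qquad \mathsf L=\ln\frac{16\pi a}{d}. \tag{1.1}
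$$

Maxwell [12] already described the edge effect as an extra strip added to the plate. The second term of (1.1) is due to Kirchhoff [13] and was proved by Hutson [14]. The third was established in [15].

Much less is known for other shapes. Soibelman [16] obtained an asymptotic expansion for arbitrary smooth plates. The correction of Kirchhoff's order, a double integral along the edge, appears in his work and in Kuester's [17]. We claim neither the existence of an expansion nor this correction as new. Karp [18] notes that the coefficients of Soibelman's expansion had been worked out only for disks. We know of no calculation for general plates beyond Kirchhoff's order, and of no result on the structure of the logarithms.

### 1.2 Integral equations and observables

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded open set with smooth boundary. It may be disconnected or have holes. Let $\rho$ be the signed distance to $\partial\Omega$, positive inside. The **parallel domains** are $\Omega_r=\{\rho>-r\}$, and $(\Omega_r)_{r'}=\Omega_{r+r'}$ for small $r,r'$. We write $|\nabla|$ for the Fourier multiplier $|k|$.

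The kernel is specified by its Wiener–Hopf factorization

$$
p(|\omega|)=\frac1{g(i\omega)\,g(-i\omega)},
$$

and we make two assumptions.

- **(K1)** The function $g$ is holomorphic and has no zeros in a sector $|\arg s|<\alpha$ with $\alpha>\pi/2$. It is real for $s>0$, and $|g(s)|\asymp|s|^\nu$ in the sector for $|s|\ge1$.
- **(K2)** We have $g(s)=s^{-\mu}e^{-cs\ln s}\varphi(s)$, where $\varphi$ is holomorphic near $0$ and $\varphi(0)=1$. The constants $c,\mu,\nu$ are real, with $|\mu|<1$ and $2\mu>-n$.

For smooth real functions $f,\tilde f$ on $\mathbb R^n$ we consider

$$
P_h(|\nabla|)\chi=f\ \text{ in }\Omega,\qquad \operatorname{supp}\chi\subset\overline\Omega,\qquad P_h(\omega)=h^{-2\mu}p(h|\omega|). \tag{1.2}
$$

This has a unique solution in $H^{-\nu}(\mathbb R^n)$, the space of finite energy (appendix A.2). The observables are $\mathcal O(\Omega,h)=\langle\chi,\tilde f\rangle$.

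The following kernels satisfy (K1) and (K2), by Stirling's formula and the reflection formula. Here $\Delta=1/(N-2)$.

| Problem | $p(\omega)$ | $g(s)$ | $\mu$ | $\nu$ | $c$ |
|---|---|---|---|---|---|
| Plates at opposite potentials | $\frac{1-e^{-2\pi\omega}}{2\pi\omega}$ | $\Gamma(1+s)\left(\frac es\right)^s$ | $0$ | $\frac12$ | $1$ |
| Plates at equal potentials | $\frac{1+e^{-2\pi\omega}}{2\omega}$ | $\sqrt{\frac s\pi}\,\Gamma(\frac12+s)\left(\frac es\right)^s$ | $-\frac12$ | $\frac12$ | $1$ |
| $O(N)$ model | $\frac{1-e^{-2\pi\Delta\omega}}{\pi\Delta(1+e^{-\pi\omega})}$ | $\sqrt{\frac\pi s}\,\frac{\Gamma(1+\Delta s)}{\Gamma(\frac{1+s}2)}\left(\frac e{\Delta s}\right)^{\Delta s}\left(\frac s{2e}\right)^{s/2}$ | $\frac12$ | $0$ | $\Delta-\frac12$ |

**Theorem 1 (running shape).** *Fix a length $\ell>0$ and put $\delta=c\,h\ln(\ell/h)$. There are $r_0>0$ and coefficients $\mathcal O_k(\Omega_r;\ell)$, smooth in $r$ for $|r|\le r_0$, such that for every $M$*

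$$
\mathcal O(\Omega_{r-\delta},h)=\sum_{k<M}h^k\,\mathcal O_k(\Omega_r;\ell)+O(h^M) \tag{1.3}
$$

*uniformly in $r$ as $h\to0$. The solution on $\Omega_{r-\delta}$ also has an expansion in pure powers of $h$, as a distribution. In particular, taking $r=\delta$,*

$$
\mathcal O(\Omega,h)=\sum_{k<M}h^k\,\mathcal O_k(\Omega_\delta;\ell)+O(h^M). \tag{1.4}
$$

Thus logarithms enter only through the **running shape** $\Omega_\delta$.

For the capacitor the coefficients are explicit. Let $u$ be a function on a smooth domain $D$ with an expansion in powers and logarithms of the distance $\rho$ to $\partial D$. Its finite part $\mathrm{f.p.}\int_Du$ is the constant term in the expansion of $\int_{\rho>\eta}u$ in powers of $\eta$ and $\ln(\eta/\ell)$. The distribution $\mathrm{Pf}\,u$ is defined by $\langle\mathrm{Pf}\,u,\phi\rangle=\mathrm{f.p.}\int_Du\phi$.

**Theorem 2 (arbitrary plates).** *For a smooth bounded $D\subset\mathbb R^2$ the recursion*

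$$
\chi_0=1_D,\qquad \chi_k=\mathrm{Pf}\Big[\sum_{m=1}^k\frac{(-1)^{m+1}(2\pi)^m}{(m+1)!}\,|\nabla|^m\chi_{k-m}\Big]_{D} \tag{1.5}
$$

*is well defined, where $[\,\cdot\,]_D$ denotes restriction to $D$. Put $N_k(D;\ell)=\langle\chi_k,1\rangle$, $h=d/2\pi$ and $\delta=h\ln(e\ell/h)$. Then for every $M$*

$$
C=\frac{\epsilon_0}{d}\Big[\sum_{k<M}h^kN_k(\Omega_\delta;\ell)+O(h^M)\Big]. \tag{1.6}
$$

*The first three coefficients are*

$$
N_0=\operatorname{area}(D),\qquad N_1=\mathrm{f.p.}\!\int_Dw,\qquad N_2=\mathrm{f.p.}\!\int_Dw^2, \tag{1.7}
$$

*where, with $\mathbf n$ the outer normal,*

$$
w(x)=\frac12\oint_{\partial D}\frac{(y-x)\cdot\mathbf n(y)}{|y-x|^3}\,dy .
$$

The function $w$ is the Biot–Savart field of a current along the edge, normalized so that $w\sim1/\rho$. Equation (4.3) below gives the resulting three-term formula for fixed plates.

## 2 Wiener–Hopf method and running shape

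We solve the problem on the half-line and transplant its solution to the curved boundary. The remaining error is smooth and can be removed order by order.

In this section $D=\Omega_r$, and $\rho$ is the signed distance to $\partial D$. The equation is posed on $\Omega_{r-\delta}=\{\rho>\delta\}$. Choose $\tau,r_0>0$ so that $\rho$ is smooth on $\{|\rho|\le5\tau\}$ for all $|r|\le r_0$. Fix an even cutoff $\psi\in C_c^\infty(-\tau,\tau)$ equal to $1$ on $[-\tau/2,\tau/2]$. We take $h\le1$ so small that $|\delta|<\min(\tau/4,\sqrt h)$. All estimates are uniform in $r$.

### 2.1 Power expansions

A family of distributions $u_h$ **has a power expansion** if there are distributions $u_k$ with the following property. For every $M$, the family $h^{-M}(u_h-\sum_{k<M}h^ku_k)$ is locally bounded in some Sobolev space $H^{-L}$, where $L$ may depend on $M$.

We write $u_h\simeq v_h$ if all derivatives of $u_h-v_h$, including those in $r$, are locally bounded uniformly in $h$.

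**Lemma 1.** *If $u_h$ has a power expansion and $u_h\simeq0$, then the $u_k$ are smooth in $(x,r)$ and the expansion holds in $C^\infty$ on compact sets.*

*Proof.* Multiply by a cutoff in $(x,r)$. Suppose that $u_0,\dots,u_{M-1}$ are smooth, and put $z_h=h^{-M}(u_h-\sum_{k<M}h^ku_k)$. Then $z_h-z_{h/2}$ is $O(h)$ in some $H^{-L}$ and $O(h^{-M})$ in every $H^{\sigma'}$. Interpolating with $\sigma'$ large shows that it is $O(h^{1/2})$ in any given $H^\sigma$. The telescoping series
$$z_h-u_M=\sum_{j\ge0}(z_{h/2^j}-z_{h/2^{j+1}})$$
therefore converges in every $H^\sigma$. Hence $u_M$ is smooth and $z_h$ is bounded in $C^\infty$. Induction on $M$ completes the proof. ∎

By (K2), $p(\omega)=\omega^{2\mu}e^{-\pi c\omega}/[\varphi(i\omega)\varphi(-i\omega)]$ for $\omega>0$. Let $p_m$ be the Taylor coefficients of $\omega^{-2\mu}p(\omega)$. Then

$$
P_h(\omega)=|\omega|^{2\mu}\Big(\sum_{m<M}p_mh^m|\omega|^m+O\big(h^M(1+|\omega|)^{L}\big)\Big),\qquad p_0=1, \tag{2.1}
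$$

for some $L=L(M)$. Since $2\mu>-n$, the operator $P_h(|\nabla|)$ preserves power expansions of families supported in a fixed compact set.

### 2.2 The edge profiles

We use $\hat F(\omega)=\int F(t)e^{-i\omega t}dt$. Assumptions (K1), (K2) and Cauchy's estimates give

$$
|g(i\omega)|\asymp|\omega|^{-\mu}(1+|\omega|)^{\mu+\nu},\qquad |\partial_\omega^j\,g(i\omega)^{\pm1}|\le C_j|\omega|^{-j}|g(i\omega)|^{\pm1}. \tag{2.2}
$$

The choice of $\delta$ is dictated by the identity

$$
m_h(s):=h^\mu e^{-\delta s}g(hs)=s^{-\mu}e^{-chs\ln(\ell s)}\varphi(hs). \tag{2.3}
$$

No $\ln h$ is left on the right. This is the cancellation used in [7], written as a translation.

Let $M_h^+$ and $M_h^-$ be the distributions on $\mathbb R$ with Fourier transforms $m_h(i\omega)$ and $1/m_h(-i\omega)$. Both transforms are locally integrable because $|\mu|<1$. Put $F_h^\pm=\psi M_h^\pm$.

**Lemma 2.**

(a) *$F_h^+$ is supported in $t\ge\delta$, and $F_h^-$ in $t\le\delta$.*

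(b) *Both have power expansions. The leading term of $F_h^+$ is $F_0^+=\psi\,t_+^{\mu-1}/\Gamma(\mu)$.*

(c) *$F_h^+\in H^{-\nu-1}$, and $P_h\hat F_h^+-\hat F_h^-=O(|\omega|^{-\infty})$ for $|\omega|\ge1$, uniformly in $h$.*

For $\mu=0$ the leading term is the Dirac mass $\Theta'$, where $\Theta$ is the step function.

*Proof.* (a) The function $g(hs)$ is holomorphic in $\operatorname{Re}s>0$, and $1/g(-hs)$ in $\operatorname{Re}s<0$. Both grow at most polynomially. By the Paley–Wiener theorem their inverse transforms are supported in $t\ge0$ and $t\le0$ respectively. The factor $e^{-\delta s}$ translates both by $\delta$.

(b) Expand (2.3) and its reciprocal in $h$ at $s=\pm i\omega$. Where $h|\omega|$ is below a small constant, the exponent has bounded real part and modulus $O(h(1+|\omega|)^2)$. Taylor's formula then bounds the remainder after $M$ terms by $Ch^M|\omega|^{\mp\mu}(1+|\omega|)^L$. Elsewhere $1\le C(h|\omega|)^M$, so each term obeys this bound separately. Finally, $s^{-\mu}$ is the transform of $t_+^{\mu-1}/\Gamma(\mu)$.

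(c) Apply appendix A.1 to $h^\mu g(ih\omega)$ and $h^{-\mu}/g(-ih\omega)$, with the cutoff $\psi(t+\delta)$. This gives $\hat F_h^\pm-\hat M_h^\pm=O(|\omega|^{-\infty})$ uniformly in $h$. Both claims follow, since $\hat M_h^+=O(|\omega|^\nu)$ at infinity for fixed $h$ and $P_h\hat M_h^+=\hat M_h^-$ exactly. ∎

### 2.3 Progressing waves

To transplant a profile we use the classical progressing wave expansion [19]. In the collar $|\rho|\le5\tau$, solve the transport equations

$$
\mathcal Ta_0=0,\qquad \mathcal Ta_{j+1}=-\nabla^2a_j,\qquad \mathcal T=2\nabla\rho\cdot\nabla+\nabla^2\rho . \tag{2.4}
$$

These are ordinary differential equations along the normals, so the values $a_j|_{\partial D}$ can be prescribed freely. By Borel's lemma there is a smooth function $A(x,u)$, vanishing for $|u|\ge\tau$, with Taylor series $\sum_ja_j(x)u^j/j!$ at $u=0$. If the prescribed values are smooth in $r$, so is $A$.

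For a distribution $F$ supported in $[-3\tau,3\tau]$, define

$$
TF(x)=\int_0^\infty A(x,u)F(\rho(x)-u)\,du,\qquad SF(x)=\int_{-\infty}^\infty A(x,u)F(\rho(x)-u)\,du. \tag{2.5}
$$

Both vanish for $|\rho|>4\tau$, and we extend them by zero. The operator $S$ has a smooth kernel.

Let $\partial^{-1}$ denote integration from the left. Taylor's formula in $u$ gives, in the collar,

$$
TF=\sum_{j<J}a_j\,(\partial^{-j-1}F)(\rho)+T_JF, \tag{2.6}
$$

where $T_J$ has a kernel of class $C^{J-1}$. Hence $T$ maps $H^\sigma$ continuously into $H^{\sigma+1}$ for every $\sigma$. Moreover, $TF$ is smooth near every point $x$ such that $F$ is smooth near $\rho(x)$.

Let $\mathcal E_\mu(\overline D)$ be the space of functions that vanish outside $D$, are smooth in $D$, and equal $\rho^\mu$ times a smooth function near the boundary.

**Lemma 3.**

(a) *If $F$ is supported in $t\ge\delta$, then $TF$ is supported in $\rho\ge\delta$. If $F$ is supported in $t\le\delta$, then $(T-S)F$ is supported in $\rho\le\delta$.*

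(b) *We have $\nabla^2TF-T(F'')=RF$, where $R$ has a smooth kernel.*

(c) *For every $b\in\mathcal E_\mu(\overline D)$, the values $a_j|_{\partial D}$ can be chosen so that $b'=b-TF_0^+$ is smooth on $\mathbb R^n$ and supported in $\overline D$.*

*Proof.* Part (a) is read off from (2.5).

For (b), use $|\nabla\rho|=1$ and integrate by parts once in $u$:
$$
\nabla^2TF-T(F'')=(\mathcal Ta_0)F(\rho)+\int_0^\infty(\nabla^2A+\mathcal T\partial_uA)\,F(\rho-u)\,du .
$$
By (2.4) the first term vanishes, and the bracket vanishes to infinite order at $u=0$. The kernel is therefore smooth.

For (c), formula (2.6) shows that $TF_0^+$ has the boundary expansion $\sum_ja_j\rho_+^{\mu+j}/\Gamma(\mu+j+1)$. In normal coordinates, the coefficient of $\rho_+^{\mu+j}$ is $a_j|_{\partial D}/\Gamma(\mu+j+1)$ plus terms fixed by $a_0,\dots,a_{j-1}$. We can thus match the expansion of $b$ order by order. The difference is then of class $C^K$ for every $K$. ∎

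If $b/\rho^\mu$ is smooth in $(x,r)$ up to the boundary, the same argument makes $b'$ smooth in $(x,r)$.

The next lemma says that $T$ intertwines functions of the Laplacian with the corresponding one-dimensional operators. Its proof uses the representation of such functions by the wave propagator, as in [20].

**Lemma 4.** *Let $q_h$ be even functions on $\mathbb R$ such that $q_h(|k|)$ is bounded in $L^1$ of the unit ball of $\mathbb R^n$, and $|q_h^{(j)}(\omega)|\le C_j|\omega|^{L-j}$ for $|\omega|\ge1/4$. Let $F_h,G_h$ be supported in $[-\tau,\tau]$ and bounded in some Sobolev space. Suppose that $q_h\hat F_h-\hat G_h=O(|\omega|^{-\infty})$ for $|\omega|\ge1$, uniformly in $h$. Then*

$$
q_h(|\nabla|)\,TF_h\simeq TG_h .
$$

*Proof.* Multiply $q_h$ by an even smooth function that is $0$ for $|\omega|\le1/4$ and $1$ for $|\omega|\ge1/2$. Take the inverse Fourier transform and multiply it by $\psi$. This gives even distributions $K_h$, supported in $[-\tau,\tau]$ and bounded in some Sobolev space.

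By appendix A.1, $q_h-\hat K_h=O(|\omega|^{-\infty})$ uniformly for $|\omega|\ge1$. So $(q_h-\hat K_h)(|\nabla|)$ is a convolution with a kernel all of whose derivatives are uniformly bounded. Hence

$$
q_h(|\nabla|)TF_h\simeq\int K_h(t)\cos(t|\nabla|)\,TF_h\,dt. \tag{2.7}
$$

For $|t|\le2\tau$, put $F_h^t=\frac12[F_h(\cdot+t)+F_h(\cdot-t)]$ and $U(t)=TF_h^t$. Lemma 3(b) gives
$$
(\partial_t^2-\nabla^2)U=-RF_h^t,\qquad U(0)=TF_h,\qquad \partial_tU(0)=0 .
$$
The source has fixed compact support in $x$, and all its derivatives in $(t,x,r)$ are uniformly bounded. By Duhamel's formula, all derivatives of $U(t)-\cos(t|\nabla|)TF_h$ are also uniformly bounded. Pairing with $K_h$ shows that the right side of (2.7) is $\simeq T(K_h*F_h)$.

Finally, $K_h*F_h-G_h$ is supported in $[-2\tau,2\tau]$, and its Fourier transform decreases rapidly, uniformly in $h$. It is therefore bounded in $C^\infty$, and so is its image under $T$. ∎

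### 2.4 Solution of the integral equation

We now prove Theorem 1.

**Trial functions.** Given $b\in\mathcal E_\mu(\overline D)$, choose $T$ and $b'$ as in Lemma 3(c). Let $\zeta$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set

$$
X_h[b]=TF_h^++b_h',\qquad b_h'=\zeta(\rho/\sqrt h)\,b'. \tag{2.8}
$$

Since $b'$ vanishes to infinite order at $\partial D$, we have $b'_h-b'=O(h^\infty)$ in $C^\infty$. By Lemmas 2 and 3, $X_h[b]$ belongs to $H^{-\nu}$ and is supported in $\{\rho\ge\delta\}$. It has a power expansion with leading term $b$.

Define
$$
V_h[b]=P_h(|\nabla|)X_h[b]-(T-S)F_h^- .
$$
Both terms on the right have power expansions, so $V_h[b]$ has one. On the other hand,
$$
V_h[b]=\big(P_h(|\nabla|)TF_h^+-TF_h^-\big)+SF_h^-+P_h(|\nabla|)b'_h\simeq0 .
$$
For the bracket this is Lemma 4, whose hypotheses follow from (2.2) and Lemma 2.

Lemma 1 now gives $V_h[b]\sim\sum_kh^kV_k[b]$ in $C^\infty$. By Lemma 3(a), $(T-S)F_h^-$ vanishes where $\rho>\delta$. We have therefore shown

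$$
P_h(|\nabla|)X_h[b]=V_h[b]\ \text{ in }\{\rho>\delta\},\qquad V_0[b]=|\nabla|^{2\mu}b\ \text{ in }D. \tag{2.9}
$$

The second identity follows from the first by letting $h\to0$ on compact subsets of $D$.

**Recursion.** By appendix A.3, the equation $|\nabla|^{2\mu}b=v$ in $D$ has a solution in $\mathcal E_\mu(\overline D)$ for every smooth $v$, and this solution depends smoothly on $r$. Define $b_0,b_1,\dots$ by

$$
|\nabla|^{2\mu}b_0=f,\qquad |\nabla|^{2\mu}b_k=-\sum_{j<k}V_{k-j}[b_j]\qquad\text{in }D,
$$

and put $\chi^{(M)}=\sum_{k<M}h^kX_h[b_k]$. By (2.9), on $\{\rho>\delta\}$ we have

$$
P_h(|\nabla|)\chi^{(M)}-f=\sum_{k<M}h^kz_k+O(h^M).
$$

Here the remainder is bounded in $C^\infty$ on compact subsets of $\mathbb R^n$, and the $z_k$ are smooth functions that vanish in $D$.

If $\delta<0$, the domain $\{\rho>\delta\}$ is slightly larger than $D$. To cover this case, multiply the $z_k$ by $1-\zeta(-\rho/\sqrt h)$. This does not change them on $\{\rho>\delta\}$ and makes them $O(h^\infty)$ in $C^\infty$. In all cases the residual is thus the restriction of a function that is $O(h^M)$ in $C_c^\infty(\mathbb R^n)$.

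**Error estimate.** The energy estimate (A.2) gives $\chi-\chi^{(M)}=O(h^M)$ in a fixed space $H^{-L_0}$. Since $M$ is arbitrary, $\chi$ has a power expansion. Its coefficients are

$$
\chi_k=b_k'+\sum_{j\le k}T^{(j)}F^+_{k-j}, \tag{2.10}
$$

where $T^{(j)}$ and $b'_j$ are associated with $b_j$ by Lemma 3(c), and $F_m^+$ is the coefficient of $h^m$ in $F_h^+$. These distributions depend smoothly on $r$. Pairing with $\tilde f$ proves (1.3). By uniqueness of asymptotic expansions, the coefficients do not depend on the auxiliary choices. ∎

### 2.5 The structure of the logarithms

Taylor expansion of (1.4) in $\delta$ gives $\mathcal O(\Omega,h)\sim\sum_kh^kQ_k(\ln h)$, with

$$
Q_k(\ln h)=\sum_{j=0}^k\frac{[c\ln(\ell/h)]^j}{j!}\,\partial_r^j\mathcal O_{k-j}(\Omega_r;\ell)\Big|_{r=0}. \tag{2.11}
$$

So every logarithmic coefficient is a normal derivative of a non-logarithmic coefficient of lower order.

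The polynomial $Q_k$ cannot depend on $\ell$. Setting $\ell=h$ in (2.11), and then differentiating the resulting identity, we find

$$
Q_k(\ln h)=\mathcal O_k(\Omega;h),\qquad \ell\,\partial_\ell\,\mathcal O_k=-c\,\partial_r\mathcal O_{k-1}. \tag{2.12}
$$

The second relation is a renormalization group equation for the shape. Its flow has the same constant normal speed at all orders.

## 3 The $O(N)$ sigma model revisited

The TBA operator on $[-B,B]$ has symbol $\pi\Delta\,p(|\omega|)$, with $p$ as in the last row of the table. In the variable $x=h\theta$ it becomes $\pi\Delta h\,P_h$.

Take $D=(-1,1)$, so that $hB=1-\delta$. With $h=2v$ this reads

$$
2B=\frac1v+(2\Delta-1)\ln v+(2\Delta-1)\ln\frac2\ell ,
$$

which is the running coupling of [7].

For the constant source, Theorem 1 shows that each moment $\int\theta^j\chi(\theta)\,d\theta$ is $v^{-j-2}$ times an asymptotic power series in $v$. For $\Delta=1$ this is the ansatz for the Lieb–Liniger moments made in [11].

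The theorem also covers a Fermi sea consisting of several intervals of comparable length and separation. All logarithms disappear when every Fermi point is displaced outwards by the same rapidity, $(\Delta-\frac12)\ln(\ell/h)$.

## 4 Capacitor with arbitrary plates

Let the plates carry charge densities $\sigma$ and $\mp\sigma$. The potential on the first plate is

$$
\frac{1\mp e^{-d|\nabla|}}{2\epsilon_0|\nabla|}\,\sigma .
$$

With $h=d/2\pi$ and $f=\tilde f=1$, we obtain the first two rows of the table. For opposite potentials, $C=\epsilon_0\mathcal O/d$. For equal potentials $U$, the charge on each plate is $\epsilon_0U\mathcal O$.

Both problems have $c=1$. The same running shape therefore removes the logarithms from the whole $2\times2$ capacitance matrix. From now on we consider opposite potentials.

### 4.1 The coefficients to all orders

Apply Theorem 1 with $e\ell$ in place of $\ell$. Then $\delta=h\ln(e\ell/h)$, and (2.3) becomes $m_h(s)=(\ell s)^{-hs}\Gamma(1+hs)$.

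For $\operatorname{Re}s>0$ and small $z$, Euler's integral gives
$$
(\ell s)^{-z}\Gamma(1+z)=s\int_0^\infty(t/\ell)^ze^{-st}dt .
$$
Expand in $z$ and put $z=hs$. The coefficient of $h^m$ in $M_h^+$ is then

$$
M_m^+=\partial_t^{m+1}E_m,\qquad E_m(t)=\Theta(t)\,\frac{\ln^m(t/\ell)}{m!}. \tag{4.1}
$$

By (2.6), (2.10) and (4.1), the distribution $\chi_k$ is smooth in $D$. Near the boundary it is a sum of terms $a(x)(\partial^iE_m)(\rho)$ with $a$ smooth and $i\le m\le k$, plus a remainder supported in $\overline D$ that can be made as regular as we wish.

We claim that for $i\le m$, the distribution $\partial^iE_m$ is the finite part of its restriction to $t>0$. For $i\le0$ it is a locally integrable function, so this is clear. Suppose that $\partial^iE_m=\mathrm{Pf}\,u$ for some $0\le i<m$. Then $u$ is a sum of terms $t^{-i}\ln^l(t/\ell)$ with $l\ge m-i\ge1$. Integration by parts shows that $\langle\partial\,\mathrm{Pf}\,u-\mathrm{Pf}\,u',\phi\rangle$ is the constant term of $u(\eta)\phi(\eta)$. This is zero, because every term contains a logarithm. The claim follows by induction on $i$.

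The operation $\mathrm{Pf}$ commutes with multiplication by smooth functions, and the volume element is smooth in normal coordinates. Hence

$$
\chi_k=\mathrm{Pf}\,[\chi_k]_D .
$$

In other words, no additional charges concentrated on the edge appear at any order.

It remains to determine $[\chi_k]_D$. Expanding (1.2) on compact subsets of $D$, using (2.1), gives
$$
\chi_0=1,\qquad \sum_{m=0}^kp_m|\nabla|^m\chi_{k-m}=0\quad(k\ge1)\qquad\text{in }D,
$$
with $p_m=(-2\pi)^m/(m+1)!$. This is the recursion (1.5), and (1.6) follows from (1.4).

### 4.2 The first three terms

In two dimensions $|\nabla|^{-1}$ has kernel $1/(2\pi|x|)$. Therefore, in $D$,

$$
\pi|\nabla|1_D=\frac12\operatorname{div}\oint_{\partial D}\frac{\mathbf n(y)}{|x-y|}\,dy=w .
$$

Since $\nabla^21_D=0$ in $D$, the recursion gives $\chi_1=\mathrm{Pf}\,w$ and $\chi_2=\mathrm{Pf}\,[\pi|\nabla|\chi_1]_D$.

The first relation is the formula for $N_1$. By the divergence theorem, $\int_{\rho>\eta}w$ is proportional to Neumann's mutual inductance of the curves $\rho=0$ and $\rho=\eta$. So $N_1$ is a regularized self-inductance of the edge.

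Appendix B derives $N_2=\mathrm{f.p.}\int_Dw^2$ from the second relation, which completes the proof of Theorem 2.

We now return to fixed plates. Let $\mathsf A$ and $\mathsf P$ be the area and perimeter of $\Omega$. Let $\mathsf E$ be its Euler characteristic, the number of components minus the number of holes. Let $\kappa(y)$ be the curvature of the edge, positive for a disk, so that $\oint\kappa=2\pi\mathsf E$.

Equation (B.1) at $\eta=0$ gives the behaviour of $w$ near the edge:

$$
\sqrt{1-\kappa\rho}\;w=\frac1\rho-\frac\kappa2\ln\frac\rho\ell+\xi_0(y)+O(\rho^{1/2}). \tag{4.2}
$$

This defines $\xi_0$. Put $W=2\oint\xi_0$. The area element is $(1-\kappa\rho)\,dy\,d\rho$, so

$$
\begin{aligned}
\int_{\rho>\eta}w&=-\mathsf P\ln\frac\eta\ell+N_1+o(1),\\
\int_{\rho>\eta}w^2&=\frac{\mathsf P}\eta+\pi\mathsf E\ln^2\frac\eta\ell-W\ln\frac\eta\ell+N_2+o(1).
\end{aligned}
$$

By (2.12), the coefficient of $h^k$ for fixed plates is $N_k(\Omega;h/e)$. With $\lambda=\ln(2\pi e\ell/d)$ and $N_k=N_k(\Omega;\ell)$, we obtain

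$$
\boxed{\;\frac C{\epsilon_0}=\frac{\mathsf A}d+\frac{\mathsf P\lambda+N_1}{2\pi}+\frac d{4\pi^2}\big(\pi\mathsf E\,\lambda^2+W\lambda+N_2\big)+O(d^2\ln^2d).\;} \tag{4.3}
$$

The remainder has no $d^2\ln^3d$ term. Indeed, the area of $\Omega_r$ is exactly $\mathsf A+\mathsf Pr+\pi\mathsf Er^2$. By (2.11), for every $k\ge3$ the coefficient of $d^{k-1}$ in $C$ therefore has degree at most $k-1$ in $\ln d$.

The $d\ln^2d$ term depends only on the topology of the plate. It is the same for all simply connected plates, and it is absent for a connected plate with one hole.

### 4.3 Comparison with the disk

For the unit disk, $w=2E/(1-m)$. Here $m=|x|^2$, and $K,E$ are the complete elliptic integrals with parameter $m$. The standard formulas for $dK/dm$ and $dE/dm$ give

$$
\int_{|x|^2<m}w=4\pi(K-E),\qquad \int_{|x|^2<m}w^2=4\pi\Big(\frac{E^2}{1-m}-2EK+K^2\Big).
$$

Put $m=(1-\eta)^2$ and $\Lambda=\frac12\ln(8/\eta)$. Up to terms that vanish with $\eta$, the two integrals are
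$$
4\pi(\Lambda-1)\qquad\text{and}\qquad 4\pi\Big(\frac1{2\eta}-\frac14-\Lambda+\Lambda^2\Big).
$$
For a disk of radius $R$, with $\lambda_0=\ln(8R/\ell)$, we thus have

$$
N_1=2\pi R(\lambda_0-2),\qquad N_2=\pi(\lambda_0^2-2\lambda_0-1).
$$

Taking $R=a$ and $\ell=h/e$ gives $\lambda_0=\mathsf L+1$. Then $N_1=2\pi a(\mathsf L-1)$ and $N_2=\pi(\mathsf L^2-2)$, which reproduces (1.1). In particular, the constant $-2$ comes out of the general formula. In [7] it had to be supplied as an integration constant.

Alternatively, choose $\ell=8R/e^2$, so that $N_1=0$ and $N_2=-\pi$. With $\beta=h/R$, the relation $a=R-\delta$ and the expansion (1.6) become

$$
\frac{2\pi a}d=\frac1\beta+\ln\beta-\ln\frac8e,\qquad \frac{C}{4\epsilon_0d}=\frac1{16\pi}\Big(\frac1{\beta^2}-1+O(\beta)\Big).
$$

These are the coupling and the series of [7]. The inverse of that coupling is the running radius in units of $d/2\pi$.

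## 5 Conclusion

We have extended the running coupling from an interval to every smooth bounded domain in every dimension, with a proof to all orders. The logarithms are generated by a parallel displacement of the boundary. For a capacitor with arbitrary smooth plates, the expansion on the displaced domain is the naive iteration of the integral equation, with each divergent integral replaced by its finite part. This gives all coefficients, and in particular the three-term formula (4.3).

Our results concern the perturbative expansion with slowly varying sources. We have not treated the source $\cosh\theta$ of the relativistic energy density, nor the exponentially small corrections, which are known for the interval and the disk [10, 11]. Finding those corrections for a general analytic boundary is a natural next problem. Plates with corners, and plates separated by an infinite dielectric slab, also fall outside our assumptions.

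## A Building blocks

### A.1 Cutting off an inverse Fourier transform

Let $q_h$ be bounded in $L^1(-1,1)$, with $|q_h^{(j)}(\omega)|\le C_j|\omega|^{L-j}$ for $|\omega|\ge1/2$. Let $\psi_h$ be bounded in $C_c^\infty(\mathbb R)$ and equal to $1$ near $0$. Multiplying the inverse transform of $q_h$ by $\psi_h$ replaces $q_h$ by $q_h*\hat\psi_h/2\pi$. We claim that

$$
q_h*\hat\psi_h/2\pi-q_h=O(|\omega|^{-\infty})\quad\text{for }|\omega|\ge1,\text{ uniformly in }h .
$$

The function $\hat\psi_h/2\pi$ decreases rapidly and has integral $1$, and all its higher moments vanish. In the convolution integral, the region $|\omega'|>|\omega|/2$ contributes $O(|\omega|^{-\infty})$. In the remaining region, expand $q_h(\omega-\omega')$ to order $J$ in $\omega'$. The polynomial part gives $q_h(\omega)+O(|\omega|^{-\infty})$, and the remainder gives $O(|\omega|^{L-J})$. Since $J$ is arbitrary, the claim follows.

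### A.2 The energy estimate

For distributions $u$ supported in a fixed ball, and for any real $L$,

$$
\int_{|k|\le1}|\hat u|^2dk\le C\int_{|k|\ge1}|k|^{-2L}|\hat u|^2dk . \tag{A.1}
$$

Otherwise there is a sequence for which the left side is $1$ and the integral on the right tends to $0$. Its Fourier transforms are entire and locally bounded. A subsequence then converges to a nonzero entire function that vanishes for real $|k|>1$, which is impossible.

By (2.2), $P_h(|k|)\asymp|k|^{2\mu}(1+h|k|)^{-2\mu-2\nu}$. Define the energy
$$
\mathcal W_h(u)=(2\pi)^{-n}\int P_h(|k|)\,|\hat u|^2dk .
$$
For fixed $h$, (A.1) and the condition $2\mu>-n$ show that $\mathcal W_h(u)$ is equivalent to $\|u\|^2_{H^{-\nu}}$. Also, $C_c^\infty(\Omega)$ is dense in the elements of $H^{-\nu}$ supported in $\overline\Omega$. The Lax–Milgram theorem therefore gives a unique solution of (1.2).

Put $L_0=|\mu|+|\mu+\nu|$. For $|k|\ge1$ and $h\le1$ we have $P_h(|k|)\ge C^{-1}|k|^{-2L_0}$. Hence $\|u\|^2_{H^{-L_0}}\le C\,\mathcal W_h(u)$, uniformly in $h$.

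If $u$ solves (1.2) with source $z\in C_c^\infty(\mathbb R^n)$, then $\mathcal W_h(u)=\langle u,z\rangle$. It follows that

$$
\|u\|_{H^{-L_0}}\le C\|z\|_{H^{L_0}}. \tag{A.2}
$$

The constant is independent of $h$ and of the smooth domain, as long as the domain lies in the fixed ball.

### A.3 The limiting equation

For $\mu=0$, the solution of $|\nabla|^{2\mu}b=v$ in $D$ is simply $b=v1_D$. Theorem 2 needs only this case.

For $\mu\ne0$ we use the following result of Hörmander and Grubb ([21], Theorem 2 and section 4). Let $P$ be a classical elliptic pseudodifferential operator of order $2\mu$, of type $\mu$ and with factorization index $\mu$, where $\mu>-1$. For $\sigma\ge\mu$ there are Banach spaces $H^{\mu(\sigma)}(\overline D)\subset H^\mu$, of distributions supported in $\overline D$, with these properties.

- The restriction of $P$ to $D$ maps $H^{\mu(\sigma)}(\overline D)$ continuously into $H^{\sigma-2\mu}(D)$. This holds for every operator of order $2\mu$ and type $\mu$.
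- If $b\in H^\mu$ is supported in $\overline D$ and $[Pb]_D\in H^{\sigma-2\mu}(D)$, then $b\in H^{\mu(\sigma)}(\overline D)$.
- The intersection of these spaces over all $\sigma$ is $\mathcal E_\mu(\overline D)$.

The operator $|\nabla|^{2\mu}$ is of this kind, up to an operator with a smooth kernel. The argument of A.2 gives a unique solution $b\in H^\mu$. Thus $|\nabla|^{2\mu}:H^{\mu(\sigma)}(\overline D)\to H^{\sigma-2\mu}(D)$ is bijective, and smooth data give $b\in\mathcal E_\mu(\overline D)$.

To control the dependence on $r$, pull $\Omega_r$ back to $\Omega$ by a smooth family of diffeomorphisms that preserve the signed distance near the boundary. We obtain a smooth family of classical operators of type $\mu$ on the fixed domain $\Omega$.

The map from such operators to bounded maps $H^{\mu(\sigma)}\to H^{\sigma-2\mu}$ is linear with closed graph, hence continuous. The family is therefore smooth in operator norm, and so is the family of inverses. This holds for every $\sigma$. Consequently $b/\rho^\mu$ is smooth in $(x,r)$ up to the boundary whenever $v$ is smooth in $(x,r)$.

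## B The third coefficient

We use units in which $\ell=1$. Near the edge we use coordinates $(y,\rho)$, where $y$ is arc length. The area element is $\mathcal J\,dy\,d\rho$, with $\mathcal J=1-\kappa\rho$. Write $\mathcal J_\eta=1-\kappa\eta$.

For small $\eta\ge0$, let $w_\eta=\pi|\nabla|1_{\{\rho>\eta\}}$, regarded as a distribution on the plane. Apply Lemma 3(c), with $\mu=0$, to the domain $\{\rho>\eta\}$ and its indicator function. Here $\mathcal Ta=2\mathcal J^{-1/2}\partial_\rho(\mathcal J^{1/2}a)$. Matching the first two Taylor coefficients gives
$$
a_0=(\mathcal J_\eta/\mathcal J)^{1/2},\qquad a_1\big|_{\rho=\eta}=-\frac{\kappa}{2\mathcal J_\eta}.
$$

Now use Lemma 4 with $q=\pi|\omega|$, $F=\Theta'$ and $G=\psi\,\partial_t\,\mathrm{PV}(1/t)$. Up to smooth functions, the successive primitives of $G$ are $\mathrm{PV}(1/t)$, $\ln|t|$, $t\ln|t|$, and so on. Formula (2.6) gives

$$
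\mathcal J^{1/2}w_\eta=\mathcal J_\eta^{1/2}\,\mathrm{PV}\frac1{\rho-\eta}-\frac{\kappa}{2\mathcal J_\eta^{1/2}}\ln|\rho-\eta|+\xi(y,\rho,\eta). \tag{B.1}
$$

The function $\xi$ is Hölder continuous in all its variables, with any exponent below $1$. In (4.2), $\xi_0(y)=\xi(y,0,0)$.

Since $|\nabla|$ is symmetric,
$$
\int_{\rho>\eta}\pi|\nabla|\chi_1=\langle\mathrm{Pf}\,w,\,w_\eta\rangle .
$$
The pairing is defined because the two singular supports are disjoint. By definition, $N_2$ is its constant term as $\eta\to0$.

Fix a small $t_0>0$. On $\{\rho\ge t_0\}$, $w_\eta$ converges uniformly to $w$. On $0<\rho<t_0$, multiply (B.1) by the same expression at $\eta=0$ and write $t=\rho$. Products of two factors that are logarithmic or Hölder converge to their values at $\eta=0$. So does $\mathrm{f.p.}\int_0^{t_0}\xi(y,t,\eta)\,dt/t$, by Hölder continuity.

Four products remain. With finite parts at $t=0$ and principal values at $t=\eta$, they are

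$$
\begin{aligned}
\int_0^{t_0}\frac{dt}{t(t-\eta)}&=-\frac{\ln\eta}\eta-\frac1{t_0}+O(\eta),\\
\int_0^{t_0}\frac{\ln|t-\eta|}t\,dt&=\tfrac12\ln^2t_0+\tfrac12\ln^2\eta-\frac{\pi^2}3+o(1),\\
\int_0^{t_0}\frac{\ln t}{t-\eta}\,dt&=\tfrac12\ln^2t_0-\tfrac12\ln^2\eta+\frac{\pi^2}3+o(1),\\
\int_0^{t_0}\frac{\xi(y,t,0)}{t-\eta}\,dt&=\mathrm{f.p.}\!\int_0^{t_0}\frac{\xi(y,t,0)}t\,dt-\xi_0(y)\ln\eta+o(1).
\end{aligned}
$$

The first line follows from partial fractions. The next two follow by splitting at $t=\eta$ and using $\int_0^1\ln(1-x)\,dx/x=-\pi^2/6$. For the last, subtract $\xi(y,\eta,0)$ in the numerator.

The factors $\mathcal J_\eta^{\pm1/2}=1+O(\eta)$ produce no new constant term, because the only term of order $1/\eta$ carries a logarithm. In each line, the constant term equals the finite part of the same integral at $\eta=0$, apart from the terms $\mp\pi^2/3$. These two terms enter with the same coefficient $-\kappa/2$ and cancel. Hence

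$$
N_2=\mathrm{f.p.}\int_Dw^2 .\qquad ∎
$$

## References

[1] P. Hasenfratz, M. Maggiore and F. Niedermayer, Phys. Lett. B 245 (1990) 522; P. Hasenfratz and F. Niedermayer, Phys. Lett. B 245 (1990) 529.

[2] E. H. Lieb and W. Liniger, Phys. Rev. 130 (1963) 1605.

[3] E. R. Love, Quart. J. Mech. Appl. Math. 2 (1949) 428.

[4] D. Volin, Phys. Rev. D 81 (2010) 105008.

[5] M. Mariño and T. Reis, *Exact perturbative results for the Lieb–Liniger and Gaudin–Yang models*, J. Stat. Phys. 177 (2019) 1148.

[6] B. Reichert and Z. Ristivojevic, *Analytical results for the capacitance of a circular plate capacitor*, arXiv:2001.01142.

[7] Z. Bajnok, J. Balog, Á. Hegedűs and I. Vona, *Running coupling and non-perturbative corrections for O(N) free energy and for disk capacitor*, arXiv:2204.13365.

[8] P. Forgács, F. Niedermayer and P. Weisz, Nucl. Phys. B 367 (1991) 123.

[9] M. Mariño, R. Miravitllas and T. Reis, *New renormalons from analytic trans-series*, arXiv:2111.11951.

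[10] Z. Bajnok, J. Balog and I. Vona, *The full analytic trans-series in integrable field theories*, arXiv:2212.09416; *The complete trans-series for conserved charges in integrable field theories*, arXiv:2501.16435.

[11] Z. Bajnok, J. Balog, R. Miravitllas, D. le Plat and I. Vona, *The complete trans-series for conserved charges in the Lieb–Liniger model*, arXiv:2504.05932.

[12] J. C. Maxwell, *A Treatise on Electricity and Magnetism*, vol. 1, Clarendon Press, 1873.

[13] G. Kirchhoff, *Zur Theorie des Condensators*, Monatsber. Akad. Wiss. Berlin (1877).

[14] V. Hutson, Proc. Cambridge Philos. Soc. 59 (1963) 211.

[15] F. Leppington and H. Levine, Proc. Cambridge Philos. Soc. 68 (1970) 235; S. J. N. Shaw, Phys. Fluids 13 (1970) 1935; L. A. Wigglesworth, Phys. Fluids 15 (1972) 718; W. C. Chew and J. A. Kong, SIAM J. Appl. Math. 42 (1982) 302.

[16] Ya. S. Soibelman, *An asymptotic formula for condenser capacity*, Dokl. Akad. Nauk SSSR 258 (1981) 590; *Asymptotics of a condenser capacity and invariants of Riemannian submanifolds*, Selecta Math. (N.S.) 2 (1996) 653.

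[17] E. F. Kuester, *Explicit approximations for the static capacitance of a microstrip patch of arbitrary shape*, J. Electromagn. Waves Appl. 2 (1987) 103.

[18] D. Karp, *Capacity of a condenser whose plates are circular arcs*, arXiv:math/0604033.

[19] F. G. Friedlander, *The Wave Equation on a Curved Space-Time*, Cambridge University Press, 1975.

[20] J. Cheeger, M. Gromov and M. Taylor, J. Differential Geom. 17 (1982) 15.

[21] G. Grubb, *Fractional Laplacians on domains, a development of Hörmander's theory of μ-transmission pseudodifferential operators*, Adv. Math. 268 (2015) 478, arXiv:1310.0951.
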